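\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\U}{U}
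\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Ad}{Ad}

\title[Exact synthesis with algebraic phases]{Exact synthesis in quantum
computing, unitary groups over rings of algebraic phases, and sums of four
squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On one qubit the Clifford-cyclotomic gates generate an arithmetic group only
for $n=8,12,16,24$. This is Sarnak's conjecture, proved by Ingalls, Jordan,
Keeton, Logan, and Zaytman. We show that on two qubits the answer is reversed
for every algebraic phase. Let $\Theta$ be any group of algebraic numbers of
absolute value $1$ containing $e^{2\pi i/8}$. For $m\geq2$, a unitary on $m$
qubits is an ancilla-free circuit in the Clifford gates and the gates
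$\diag(1,z)$, $z\in\Theta$, if and only if its entries lie in
$\Z[1/2,\Theta]$ and its determinant lies in $\Theta^{2^{m-1}}$. Hence one
ancilla suffices for every unitary over this ring. This covers the
Clifford-cyclotomic gates for all $n$ divisible by $8$; the case of a power
of $2$ is a recent theorem of Deaconu. The proof is a local-global principle
for anisotropic unitary groups. It works in dimension $4$ whatever the degree
of the field, and it rests on the congruence subgroup property and on writing
positive polynomials as sums of four squares.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

First we fix the fields, rings, and gates. Write $\zeta_n=e^{2\pi i/n}$ and
$\mu_n=\langle\zeta_n\rangle$. The space $\C^d$ has basis $e_1,\dots,e_d$ and
hermitian form $\ip xy=\sum x_j\bar y_j$. The {\sf norm} of a vector $x$ is
$\ip xx$, and a {\sf unit vector} is one of norm $1$.

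\begin{notation}\label{not}
Put
\begin{align*}
k&:=\Q(\zeta_8),\qquad k^+:=\Q(\sqrt2),\qquad R_0:=\Z[\zeta_8,1/2],\\
\Theta&:=\text{a group of algebraic numbers of absolute value $1$, with }
 \zeta_8\in\Theta,\\
R&:=\Z[1/2,\Theta],\qquad K:=\Q(\Theta),\qquad F:=K\cap\R,\\
\delta_z&:=\diag(z,z^{-1},1,\dots,1),\\
\rho_y(z)&:=\text{the map which is $z$ on the line through $y$ and $1$ on }
 y^\perp,\\
\sigma_y&:=\rho_y(-1).
\end{align*}
For an odd prime $\ell$, put $A:=\Z_{(\ell)}[\zeta_8]$ and
$A_\ell:=A\otimes\Z_\ell$.
\end{notation}

The elements of $\Theta$, which we call {\sf phases}, need not be roots of
unity or algebraic integers. Their conjugates need not have absolute value
$1$. Consider the gates
\[
H=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad
T_z=\begin{bmatrix}1&0\\0&z\end{bmatrix}\ (z\in\Theta),\qquad
\mathrm{CNOT}\colon|a,b\rangle\mapsto|a,a+b\rangle .
\]
The {\sf circuit group} $\G_m(\Theta)\leq\U_{2^m}(R)$ is generated by these
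gates, applied to any of $m$ qubits. For $\Theta=\mu_8$ it is the
Clifford$+T$ group, and for $\Theta=\mu_n$ it is the
{\sf Clifford-cyclotomic group}. A circuit $C$ on $m+1$ qubits implements $U$
{\sf with one ancilla} if $C(|0\rangle\otimes\psi)=|0\rangle\otimes U\psi$ for
all $\psi$.

We can now describe the problem and what is known about it. Exact synthesis
asks which elements of $\U_{2^m}(R)$ are circuits. For Clifford$+T$ it was
solved by Kliuchnikov, Maslov, and Mosca \cite{KMM1} on one qubit and by
Giles and Selinger in general. We use their result in the following form.

\begin{theorem}[{\cite[Cor.~2]{GS}}]\label{GS}
For all $m\geq1$ we have $\SU_{2^m}(R_0)\leq\G_m(\mu_8)$.
\end{theorem}

For a single qubit such an answer is exceptional. Following work of Forest,
Gosset, Kliuchnikov, and McKinnon \cite{FGKM}, Sarnak \cite{S} conjectured
that for $4\mid n$, $n\geq8$, the Clifford-cyclotomic circuits of determinant
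$1$ have infinite index in $\SU_2(\Z[\zeta_n,1/2])$ unless $n=8,12,16,24$.
Ingalls, Jordan, Keeton, Logan, and Zaytman proved this in \cite{I1}. In
\cite{I2} they showed that for $n=2^s$ and $n=3\cdot2^s$ the corank of
$\PSU_2(\Z[\zeta_n,1/2])$, and so the size of any generating set, grows
doubly exponentially in $s$.

More qubits help. Amy et al.\ \cite{A+} implement every unitary over
$\Z[\zeta_{2^s},1/2]$ with $s-2$ ancillas. Dinh and Ross \cite{DR} save one
ancilla, treat $n=3\cdot2^s$, and ask how many ancillas are really needed.
The result closest to ours is due to Deaconu \cite{D}. He determines
$\G_m(\mu_{2^s})$ for all $m\geq2$, as well as the analogous groups for
qudits of prime dimension $p$ with phases of order $p^s$. These papers use
catalytic embeddings, which pass through a field extension of degree $r$ at
the price of multiplying the dimension by $r$. On a fixed number of qubits
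that method needs a tower of extensions of small degree. No such tower exists
for most $n$, nor for a typical algebraic phase.

We prove that the degree plays no role and that two qubits are always enough.

\begin{mtheorem}\label{main}
Let $\Theta$ and $R$ be as in Notation \textup{\ref{not}}.
\begin{enumerate}[\upshape (a)]
\item\label{main1}
For $d\geq4$, the group $\SU_d(R)$ is generated by $\SU_d(R_0)$ and the
matrices $\delta_z$, $z\in\Theta$.
\item\label{main2}
For $m\geq2$,
\[
\G_m(\Theta)=\{U\in\U_{2^m}(R)\mid
 \det U=z^{2^{m-1}}\text{ for some }z\in\Theta\}.
\]
\item\label{main3}
For $m\geq1$, every element of $\U_{2^m}(R)$ is implemented by a circuit with
one ancilla.
\end{enumerate}
\end{mtheorem}

Thus Clifford$+T$ together with any finite set of algebraic $z$-rotations
generates, modulo scalars, an $S$-arithmetic group on two qubits. Also, as
$n$ runs over the multiples of $8$, the groups $\SU_4(\Z[\zeta_n,1/2])$ are
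generated by a bounded number of elements, in contrast with \cite{I2}.

The bound $m\geq2$ is sharp by \cite{I1}. The hypothesis $\zeta_8\in\Theta$
cannot be weakened to $i\in\Theta$: for $n=4p^a$ with $p$ an odd prime, some
unitaries over $\Z[\zeta_n,1/2]$ have no circuit with any number of ancillas
\cite{X}. We prove nothing about other groups of phases that omit $\zeta_8$,
or about transcendental phases. Our proof shows that circuits exist and does
not give an efficient way to find them.

Here is the method. Let $\Delta$ be the group generated in \eqref{main1}. We
show that $\Delta$ contains every $\SU_d(R)$-conjugate of $\SU_d(R_0)$, after
which the normal subgroup theorem and a local computation finish the proof.
Such a conjugate lies in $\SU(W)$ for a $k$-subspace $W\subset K^d$. In
Section \ref{sec:cong} we prove that congruence subgroups of two hyperplane
stabilizers generate a congruence subgroup of $\SU(W)$. In Section
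\ref{sec:good} we use this to move from one $W$ to another by multiplying a
line by a phase. If every move is integral at $\ell$, then
$\Delta\cap\SU(W)$ has level prime to $\ell$. In Section \ref{sec:four} we
show that each $W$ we need can be reached by such moves, along a path that
depends on $\ell$. The level is then prime to every $\ell$, so it is $1$.
Sections \ref{sec:main} and \ref{sec:circuits} draw the conclusions.

Several ideas are borrowed. Working one prime at a time is modelled on the
local-global principles of Quillen \cite{Q} and Suslin \cite{Su}; since our
groups have no unipotent elements, the congruence subgroup property takes
the place of elementary matrices. The use of orbits on spheres goes back to
Kneser \cite{Kn}, and Proposition \ref{hyper} is related to Nori's question
on subgroups containing a large arithmetic group \cite{CV}. Completing a
vector by four squares is the device of \cite{KMM2}, applied here to
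polynomials as in \cite{Po}. The factorization in Lemma \ref{strip} is
familiar from filter banks \cite{V} and quantum signal processing \cite{Ha}.

Each statement of Main Theorem \ref{main} reduces at once to the case where
$\Theta$ is finitely generated. We assume this from now on, so $K$ is a
number field. We also fix $d\geq4$.

\section{Unitary groups and congruence subgroups}\label{sec:cong}

Our general reference is \cite{PlR}. In this section and in Section
\ref{sec:four}, $K'\subset\C$ is a number field that contains $k$ and is
stable under complex conjugation. We put $F'=K'\cap\R$, so that $K'=F'(i)$.

\subsection{Approximation and normal subgroups}

Let $B$ be the Hamilton quaternions over $k^+$. The only prime $\fp$ of $k^+$
above $2$ has local degree $2$, so $B$ splits at every finite place. Hence
$-1$ is a local norm from $K'$ at every finite place of $F'$, and the
standard hermitian plane is isotropic there. A hermitian space of dimension
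at least $3$ is isotropic at every finite place.

Let $G$ be the special unitary group of a hermitian space of dimension at
least $2$. We freely use Witt's theorem, the Hasse principle for quadratic
and hermitian forms, and weak approximation for $G$ and for smooth affine
quadrics. We also use strong approximation \cite[Thm.~7.12]{PlR}: if $G$ is
isotropic at a place $w$, then $G(F')$ is dense in the ad\`elic points of $G$
away from $w$.

Let $S$ be a set of places containing the infinite ones, and let $\A_S$ be
the ad\`eles away from $S$. An {\sf $S$-congruence subgroup} is a group
$G(F')\cap U$ with $U\leq G(\A_S)$ compact and open. Suppose that $G$ is
isotropic at some place in $S$. If $D\leq G(F')$ contains an $S$-congruence
subgroup, then its closure $\overline D$ in $G(\A_S)$ is open and
\begin{equation}\label{closed}
D=G(F')\cap\overline D .
\end{equation}

The following combination of known theorems is the deepest input.

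\begin{theorem}\label{normal}
Let $G=\SU_j$ be the group of the standard form for $K'/F'$. Suppose that
\begin{enumerate}[\upshape (a)]
\item\label{normal1}
$j\geq4$, and $S$ is finite and contains the places above $2$; or
\item\label{normal2}
$j\geq2$, and $S$ contains all but finitely many places.
\end{enumerate}
Then a noncentral normal subgroup of an $S$-congruence subgroup of $G(F')$ is
itself an $S$-congruence subgroup.
\end{theorem}

\begin{proof}
The group $G$ is simply connected, is isotropic at all finite places, and has
$S$-rank at least $2$. So the subgroup has finite index by Margulis
\cite[Chap.~VIII]{M}, and it remains to see that the congruence kernel is
trivial. The Margulis--Platonov conjecture holds for $G$
\cite[Chap.~9]{PlR}. In case \eqref{normal1} the kernel is central by work of
Kneser, Rapinchuk, and Tomanov; see \cite[Sect.~9.5]{PlR} and
\cite[Sect.~5]{PR1}. As $S$ contains a finite place at which $G$ is
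isotropic, it is then trivial by \cite[Thms.~2, 3]{PR1}. In case
\eqref{normal2} it is trivial by \cite{PR2}; see also \cite{R}.
\end{proof}

\subsection{Local generation}

Let $\ell$ be odd, let $\OO^+$ be an open subring of $F'\otimes\Q_\ell$, and
put $\OO=\OO^+[i]$. The largest $\Q_\ell$-subspace of $\OO^+$ is an ideal of
$F'\otimes\Q_\ell$. So $\OO^+$ is a finite product of local fields and
compact local rings. The examples we need are $A_\ell$ and $R\otimes\Z_\ell$;
note that $R=(R\cap F)[i]$ because $i,1/2\in R$.

A hermitian lattice is {\sf unimodular} if its Gram determinant is a unit.
Let $L=P\perp Q$ be unimodular over $\OO$, where $P$ has a hyperbolic basis
$u,u'$ and $Q$ is free of positive rank. For $w\in Q$ the Eichler
transformation $\eta(u,w)\in\SU(L)$ is
\[
x\longmapsto x+\ip xu w-\ip xw u-\tfrac12\ip ww\ip xu u .
\]

\begin{lemma}\label{eichler}
If $X\subset Q$ generates $Q$ as an additive group, then the elements
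$\eta(u,w)$ and $\eta(u',w)$, $w\in X$, generate a dense subgroup of
$\SU(L)$.
\end{lemma}

\begin{proof}
Let $N$ be the unipotent radical of the stabilizer of the line $\OO u$. The
map $w\mapsto\eta(u,w)$ identifies $Q$ with $N$ modulo its center. If $w$ has
invertible norm, the commutators $[\eta(u,aw),\eta(u,iw)]$, $a\in\OO^+$, fill
the center. So our group contains $N$, and likewise the opposite radical.

We may now treat each factor of $\OO^+$ separately. Over a local or finite
field the two radicals generate the group \cite[Sect.~7.2]{PlR}. Let $\OO^+$
be compact and local, with maximal ideal $\fm$ and residue field $\kappa$.
Then our group maps onto $\SU(L/\fm L)$. The Lie algebra $\mathfrak g(\kappa)$
is $\mathfrak{sl}$ or $\mathfrak{su}$, and it is spanned by the conjugates of
the Lie algebra of the center of $N$. So our group also fills each congruence
quotient $\mathfrak g(\kappa)\otimes\fm^j/\fm^{j+1}$.
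\end{proof}

\begin{corollary}\label{local}
\leavevmode
\begin{enumerate}[\upshape (a)]
\item\label{local1}
Let $L$ be a unimodular $A_\ell$-lattice of rank $d$. Let $e,f\in L$ have
invertible norms and span a unimodular plane. Then $\SU(e^\perp\cap L)$ and
$\SU(f^\perp\cap L)$ generate a dense subgroup of $\SU(L)$.
\item\label{local2}
The groups $\delta_z\SU_d(A_\ell)\delta_z^{-1}$, $z\in\Theta$, generate a
dense subgroup of $\SU_d(R\otimes\Z_\ell)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every unimodular $A_\ell$-lattice of rank $2$ is hyperbolic.

\eqref{local1}: Take $P\subset e^\perp\cap f^\perp$ and
$X=(Q\cap e^\perp)\cup(Q\cap f^\perp)$.

\eqref{local2}: Let $P$ be spanned by $e_3,e_4$, with $u,u'$ defined over
$A_\ell$. Conjugation by $\delta_z$ takes $\eta(u,ae_1)$ to $\eta(u,zae_1)$.
Conjugating further by signed permutations, we may take for $X$ the set of
all $zae_j$ with $z\in\Theta$, $a\in A_\ell$, and $j\neq3,4$.
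\end{proof}

We also need the local form of Witt's theorem. Let $\fl$ be an odd prime of
$k^+$, and let $L$ be a unimodular lattice over the completion of $R_0$ at
$\fl$. A vector is {\sf primitive} if it is nonzero modulo each prime of $k$
above $\fl$. In rank at least $2$, every integer of $k^+_\fl$ is the norm of
a primitive vector, and $\SU(L)$ is transitive on the vectors of a given
invertible norm. In rank at least $3$ it is transitive on the primitive
vectors of any given norm.

\subsection{Two hyperplanes}

For groups over $k^+$, {\sf congruence subgroup} means $S$-congruence
subgroup, where $S$ consists of $\fp$ and the two real places.

\begin{proposition}\label{hyper}
Let $W$ be a hermitian space over $k$ isometric to $k^d$, and let $e,f\in W$
be linearly independent. Put $G=\SU(W)$ and $G_x=\SU(x^\perp)$. If
$D\leq G(k^+)$ contains congruence subgroups of $G_e$ and of $G_f$, then it
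contains a congruence subgroup of $G$.
\end{proposition}

\begin{proof}
We show that the $D$-orbit of $e$ contains all integral points in an open
subset of a sphere.

\emph{1. Isotropy at $\fp$.} Call a pair $(x,v)$ {\sf split} if it spans a
plane whose orthogonal complement is isotropic at $\fp$. Fix $x\neq0$, an
$R_0$-lattice $L\subset W$, and the norm of $v\in L$. If $\ip vx$ is large at
$\fp$, the Gram determinant of $(x,v)$ is $-|\ip vx|^2$ times a local square.
It is then a nonzero local norm. So is the determinant of the complement, and
the pair is split. The numbers $\ip vx$ lie in a fixed fractional $R_0$-ideal
and are bounded at infinity. Hence the pair is split unless $\ip vx$ lies in
a certain finite set.

As $h$ runs over a congruence subgroup of $G_e$, the number $\ip{hf}f$ takes
infinitely many values. Replacing $e$ by a suitable $hf$, we may assume that
$(e,f)$ is split. Write $N=ke+kf$ and $M=N^\perp$. Strong approximation now
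applies to $\SU(M)$, and therefore to the vectors in $M$ of any given nonzero
norm.

\emph{2. A criterion for equivalence.} Choose an $R_0$-lattice $L$ containing
$e$ and $f$. Choose a finite set $\Sigma$ of odd primes, and call the other
odd primes {\sf regular}. We take $\Sigma$ so large that at each regular
prime $L$ is unimodular, and the norms and the Gram determinant of $e,f$ are
units. We also arrange that, for $x=e,f$, the group $D$ contains
\[
D_x=G_x(k^+)\cap\Big(U_x\times\prod_{\fl\text{ regular}}
 \SU(x^\perp\cap L_\fl)\Big),
\]
where $U_x\leq\prod_{\fl\in\Sigma}G_x(k^+_\fl)$ is a compact open subgroup
preserving $L$. We may replace $D$ by $\langle D_e,D_f\rangle\leq\SU(L)$.

\begin{enumerate}
\item[$(*)$] Let $x\in\{e,f\}$. Let $v,v'\in W$ have the same norm and the
same inner product with $x$, and let $(x,v)$ be split. If $v$ and $v'$ are
equivalent under $U_x$, and under $\SU(x^\perp\cap L_\fl)$ for all regular
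$\fl$, then $v'\in D_xv$.
\end{enumerate}
Indeed, Witt's theorem gives an element of $G_x(k^+)$ taking $v$ to $v'$, and
strong approximation in the stabilizer of $v$ moves it into $D_x$.

\emph{3. The open set.} Let $X$ be the sphere $\ip vv=\ip ee$. The map
$G_e\times G_f\to X$, $(h,h')\mapsto hh'e$, is dominant. Indeed, at a real
place $\ip{h'e}e$ fills a disc, and $G_e$ is transitive on each level set of
$\ip{\,\cdot\,}e$ in $X$. Put $U'_x=G_x(k^+\otimes\R)\times U_x$. Then
$U'_eU'_fe$ contains a nonempty open set
$\Omega=\Omega_\infty\times\Omega_\Sigma$ of local points of $X$.

For $v\in X$ define $n'(v)\in N$ and $c(v)$ by
\[
\ip{n'(v)}e=\ip ve,\qquad \ip{n'(v)}f=\ip ef,\qquad
c(v)=\ip ee-\ip{n'(v)}{n'(v)} .
\]
On $G_fe$ the function $c$ is the norm of the $M$-component, so it is not
identically zero. Shrinking $\Omega$, we may assume that every
$v\in L\cap\Omega$ has $c(v)\neq0$, has nonzero $M$-component, and forms a
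split pair with each of $e$ and $f$. In Steps 4 and 5 we show that such a $v$
lies in $De$.

\emph{4. Making a projection primitive.} Write $v=n+w$ with $n\in N$ and
$w\in M$. We find $v^*=n+w^*\in\Omega\cap D_fv$ whose projection to
$e^\perp$ is primitive at all regular primes. We first choose a local
candidate $w_\fl$, of the same norm as $w$, at each regular $\fl$.

If $\ip ww$ is a unit at $\fl$, take $w_\fl=w$. Otherwise $\ip nn$ is a unit,
so $n$ is primitive. Let $e'$ generate $f^\perp\cap N\cap L_\fl$, so that the
projection of $v$ to $f^\perp$ is $ae'+w$. Modulo a prime of $k$ above $\fl$,
the projections of $n$ to $e^\perp$ and to $f^\perp$ cannot both vanish. It
therefore suffices to make $w_\fl$ nonzero modulo those primes at which $a$
is a unit. There are three cases.
\begin{enumerate}[\upshape (i)]
\item If $a$ is a unit at no prime above $\fl$, take $w_\fl=w$.
\item If $a$ is a unit at every prime above $\fl$, take any primitive $w_\fl$
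of the same norm as $w$. Then $ae'+w$ and $ae'+w_\fl$ are primitive of equal
norm, so they are equivalent under $\SU(f^\perp\cap L_\fl)$.
\item In the remaining case $\fl$ splits in $k$. Then
$f^\perp\cap L_\fl=\Lambda\times\Lambda^*$, with group $\SL(\Lambda)$. Our
vector consists of a vector $(a_1,w_1)$, with $a_1$ a unit, and a covector
$(a_2,w_2)$. If $w_1$ is nonzero modulo $\fl$, take $w_\fl=w$. If not, choose
$w_0$ nonzero modulo $\fl$ with $w_2(w_0)=0$; this is possible since
$\dim M\geq2$. The transvection $(b,y)\mapsto(b,y+bw_0/a_1)$ fixes the
covector and replaces $w_1$ by $w_1+w_0$. This defines $w_\fl$.
\end{enumerate}
By strong approximation in $\SU(M)$ there is $w^*\in M$, of the same norm as
$w$, which is close to $w$ at $\Sigma$ and at infinity and lies in
$\SU(M\cap L_\fl)w_\fl$ for all regular $\fl$. By $(*)$, the vector
$v^*=n+w^*$ is as required.

\emph{5. Moving to $e$.} Since $v^*\in\Omega$, the sets $U'_ev^*$ and $U'_fe$
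have a point in common. Its $N$-component is $n'(v)$, and its $M$-component
has norm $c(v)$. Both $n'(v)$ and $c(v)$ are integral at the regular primes.
By the Hasse principle and strong approximation there is $w'\in M$ of norm
$c(v)$ which is close to this $M$-component at $\Sigma$ and is primitive at
all regular primes.

Put $v'=n'(v)+w'$. At $\Sigma$ it lies in $U_ev^*\cap U_fe$. At a regular
prime, the projections of $v^*$ and $v'$ to $e^\perp$ are primitive of equal
norm, and the projections of $v'$ and $e$ to $f^\perp$ have the same
invertible norm. Two applications of $(*)$ give $v^*\in D_ev'$ and
$v'\in D_fe$. Thus $L\cap\Omega\subset De$.

\emph{6. A normal subgroup.} By strong approximation $D_x$ is dense in
$U'_x$. So there is $v_0\in De\cap\Omega$. Also, the closure of $D$ at
$\Sigma$ and infinity contains $G(k^+\otimes\R)\times\{1\}$, because two
hyperplane stabilizers generate the compact group $\SU(d)$.

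Let $\Gamma\leq\SU(L)$ be a congruence subgroup with
$\Gamma v_0\subset\Omega_\Sigma$. Given $\gamma\in\Gamma$, some element of
$D$ close to $1$ at $\Sigma$ moves $\gamma v_0$ into $\Omega$. Hence
$\gamma v_0\in Dv_0$. That is, $\gamma=gh$ with $g\in D$ and with $h$ in the
stabilizer of $v_0$ in $\SU(L)$. As $v_0\in De$, the group $D\cap\Gamma$
contains a principal congruence subgroup $C$ of this stabilizer. Then
$\gamma C\gamma^{-1}=gCg^{-1}\leq D$. So $D$ contains the normal closure of
$C$ in $\Gamma$, and Theorem \ref{normal}\eqref{normal1} applies.
\end{proof}

\section{Good lattices}\label{sec:good}

From here on
\[
\Delta:=\langle\,\SU_d(R_0),\ \delta_z\ (z\in\Theta)\,\rangle\leq\SU_d(R).
\]
In this section and the next we fix an odd prime $\ell$.

A {\sf lattice} is now a free $A$-submodule $L\subset K^d$ on which the form
is $A$-valued and unimodular. Put $W=kL$ and $L_\ell=L\otimes\Z_\ell$. A
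basis of $L$ is linearly independent over $K$. So the $k^+$-points of
$\SU(W)$ form a subgroup of $\SU_d(K)$, acting $K$-linearly on $KW$ and
trivially on its orthogonal complement. A vector of $L$ is {\sf admissible}
if its norm is invertible in $A$. A {\sf hyperplane} of $L$ is a lattice
$x^\perp\cap L$ with $x$ admissible.

\begin{definition}
A lattice $L$ of rank at least $3$ is {\sf good} if $\Delta\cap\SU(W)$
contains a congruence subgroup, and its closure in $\SU(W)(\A_S)$ contains
the local factor $\SU(L_\ell)\times\{1\}$.
\end{definition}

Goodness is preserved by $\Delta$, and by scalars in $K$ of absolute value
$1$. All lattices of rank $d$ below are isometric to $L_0:=A^d$.

\begin{lemma}\label{glue}
Let $L$ be a lattice isometric to $L_0$. If $L$ is good, so are its
hyperplanes. Conversely, let $e,f\in L$ be admissible vectors spanning a
unimodular plane. If $e^\perp\cap L$ and $f^\perp\cap L$ are good, so is $L$.
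\end{lemma}

\begin{proof}
The first assertion follows from \eqref{closed} and strong approximation for
the hyperplane. For the second, combine Proposition \ref{hyper} and Corollary
\ref{local}\eqref{local1}.
\end{proof}

For a unimodular sublattice $P\subset L$ and $z\in\Theta$, put
\[
L(P,z):=(P^\perp\cap L)\oplus zP .
\]
For admissible $y$ we write $L(y,z)$ for $L(Ay,z)=\rho_y(z)L$.

\begin{lemma}\label{span}
Let $L$ be a good lattice isometric to $L_0$. Let $x_1,x_2\in L$ be
admissible vectors spanning a unimodular plane $P$. If $L(x_1,z)$ and
$L(x_2,z)$ are good, then $L(y,z)$ is good for every admissible $y\in P$.
\end{lemma}

\begin{proof}
For admissible $x\in P$ put $J_x=(P^\perp\cap L)\oplus Azx$. This is a
hyperplane of both $L(x,z)$ and $L(P,z)$. So $J_{x_1}$ and $J_{x_2}$ are
good. Their normal vectors in $L(P,z)$ span $zP$, so $L(P,z)$ is good by
Lemma \ref{glue}. Hence $J_y$ is good. Now $J_y$ and $y^\perp\cap L$ are good
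hyperplanes of $L(y,z)$ with orthogonal normal vectors, and Lemma \ref{glue}
applies again.
\end{proof}

\begin{lemma}\label{spread}
Let $L$ be a good lattice isometric to $L_0$, and let $z\in\Theta$. If
$L(x,z)$ is good for one admissible $x$, then $L(y,z)$ is good for every
admissible $y$.
\end{lemma}

\begin{proof}
For $\gamma\in\Delta\cap\SU(L)$ the lattice $L(\gamma x,z)=\gamma L(x,z)$ is
good. The group $\Delta\cap\SU(L)$ is dense in $\SU(L_\ell)$, which is
transitive on unimodular lines. So the orbit of $x$ contains a basis
$x_1,\dots,x_d$ of $L$ which is orthogonal modulo $\ell$, with $x_1$
proportional to $y$ modulo $\ell$.

Write $y=\sum c_jx_j$ and $y_j=c_1x_1+\dots+c_jx_j$. Then $c_1$ is a unit and
$y_j\equiv c_1x_1\pmod\ell$. So $y_j$ is admissible, and $y_j,x_{j+1}$ span a
unimodular plane containing $y_{j+1}$. By Lemma \ref{span} and induction,
every $L(y_j,z)$ is good.
\end{proof}

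\begin{definition}\label{defE}
Let $\E=\E_\ell\leq\U_d(K)$ be the group generated by $\U_d(A)$, the scalars
in $K$ of absolute value $1$, and the maps $\rho_y(z)$ with $y\in L_0$
admissible and $z\in\Theta$.
\end{definition}

\begin{theorem}\label{good}
The lattice $gL_0$ is good for every $g\in\E$.
\end{theorem}

\begin{proof}
Call $L$ {\sf very good} if $L(y,z)$ is good for all admissible $y\in L$ and
all $z\in\Theta$. Taking $z=1$ shows that $L$ is then good.

The lattice $L_0$ is good by strong approximation, and so $\delta_zL_0$ is
good. The lattice $L_0(e_1,z)$ shares the hyperplane orthogonal to $e_1$ with
$L_0$, and the hyperplane orthogonal to $e_2$ with $\delta_zL_0$. By Lemmas
\ref{glue} and \ref{spread}, $L_0$ is very good.

Let $L$ be very good and put $L'=L(y,z)$. Then $L'$ is good, and so is
$L'(zy,z')=L(y,zz')$ for each $z'\in\Theta$. By Lemma \ref{spread}, $L'$ is
very good. Since $g\rho_y(z)L_0=(gL_0)(gy,z)$, induction on the length of $g$
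as a word shows that every $gL_0$ is very good.
\end{proof}

\section{Sums of four squares and semilocal generation}\label{sec:four}

The purpose of this section is to prove the following.

\begin{theorem}\label{semilocal}
We have $\SU_d(R)\leq\E$.
\end{theorem}

Write $\Q_{\infty\ell}=\R\times\Q_\ell$. We say that a group is {\sf open} in
$\SU_j(K')$ if it contains every element of $\SU_j(K')$ that is close enough
to $1$ in $\SU_j(K'\otimes\Q_\ell)$.

\subsection{Reflections}

\begin{lemma}\label{reflect}
Let $j\geq2$, and let $\Omega$ be a nonempty open set of unit vectors in
$(K'\otimes\Q_{\infty\ell})^j$. If $D\leq\U_j(K')$ contains $\sigma_v$ for
all $v\in\Omega\cap K'^j$, then $D$ is open in $\SU_j(K')$.
\end{lemma}

\begin{proof}
Let $G=\SU_j$ over $F'$. Choose $v\in\Omega\cap K'^j$ and put
$\sigma=\sigma_v$. Let $C$ be the closure of $D\cap G(F')$ in
$G(F'\otimes\Q_{\infty\ell})$. By weak approximation $C$ contains
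$g\sigma g^{-1}\sigma$ for all $g$ near $1$. So, in each local factor, the
Lie algebra of $C$ contains the $(-1)$-eigenspace of $\Ad\sigma$. This
eigenspace generates the Lie algebra of the factor. Hence
$C\supset G(F'\otimes\R)\times U$ with $U$ compact and open at $\ell$. We may
assume that $\sigma$ normalizes $U$.

Put $\Gamma=G(F')\cap U$. For $\gamma\in\Gamma$ we have $\gamma^{-1}\in C$,
so there is $g\in D$ with $g\gamma v\in\Omega$. Thus
$\sigma_{\gamma v}=g^{-1}\sigma_{g\gamma v}g\in D$. The products
$\sigma_{\gamma v}\sigma_{\gamma'v}$ generate a noncentral normal subgroup of
$\Gamma$. Now use Theorem \ref{normal}\eqref{normal2}.
\end{proof}

\subsection{Polynomial vectors}

Give $k[t,t^{-1}]$ the involution $*$ which is conjugation on $k$ and sends
$t$ to $t^{-1}$. For a vector $u$ over this ring put
$\|u\|^2=\sum u_\nu u_\nu^*$. Let $\PP_j\subset k[t]$ be the polynomials of
degree at most $j$. Let $\HH_j$ be the $k^+$-space of self-adjoint Laurent
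polynomials with exponents in $[-j,j]$.

\begin{lemma}\label{strip}
Let $u\in A[t]^d$ have degree at most $j$. Suppose $\|u\|^2=1$ and
$u\equiv t^je_1\pmod\ell$. Then
\[
u=\rho_{y_j}(t)\cdots\rho_{y_1}(t)\,ge_1
\]
with $y_1,\dots,y_j\in L_0$ admissible and $g\in\U_d(A)$.
\end{lemma}

\begin{proof}
If $j=0$, put $a=1+\ip u{e_1}$ and take $g=-\rho_{u+e_1}(-a/\bar a)$.

Let $j\geq1$, and let $y\equiv e_1\pmod\ell$ be the coefficient of $t^j$ in
$u$. The coefficient of $t^j$ in $\|u\|^2$ shows that $y$ is orthogonal to
$u(0)$. If $\pi$ is the orthogonal projection onto $y$, then
\[
\rho_y(t)^{-1}u=u+(t^{-1}-1)\pi u
\]
has no term in $t^{-1}$ or in $t^j$. It satisfies the hypotheses with $j-1$
in place of $j$.
\end{proof}

The next lemma is a four-square theorem for polynomials, in the form that
includes approximation at $\ell$.

\begin{lemma}\label{four}
Let $j\geq1$. Suppose that $h\in\HH_j$ has $2j$ distinct nonzero roots and is
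positive on the unit circle under every complex embedding of $k$. Then the
solutions $y\in\PP_j^2$ of $\|y\|^2=h$ are dense among the solutions in
$(\PP_j\otimes\Q_\ell)^2$.
\end{lemma}

\begin{proof}
Substitute $t=(s-i)/(s+i)$, and multiply $y$ by $(s+i)^j$ and $h$ by
$(s^2+1)^j$. Identify $k^2$ with $B=k\oplus k\mathbf j$. The equation becomes
\[
\nrd\hat y=h(1)\,\hat h,\qquad \hat y\in B[s],\quad\deg\hat y\leq j,
\]
where $\hat h\in k^+[s]$ is monic and separable of degree $2j$. It has no
real root under either embedding of $k^+$. A solution is the same as a pair
$(c,q)$, with $\hat y=cq$, where $\nrd c=h(1)$ and $q$ is monic of degree $j$
with $\nrd q=\hat h$. Since $h(1)$ is totally positive, the rational $c$ are
dense among the $\ell$-adic ones.

It remains to treat $q$. The algebra $Z=k^+[s]/(\hat h)$ is a product of
totally imaginary fields, so $B\otimes Z\cong\Mat_2(Z)$. The image of a
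solution $q$ is singular in each factor. It is nonzero there because
$\hat h$ is separable. So it generates a left ideal $J$ of $Z$-rank $2$, that
is, a point of $\mathbf P^1(Z)$. Since $\hat h=\bar qq$, division by $q$
shows that $J$ is complementary to the polynomials of degree less than $j$.

Conversely, a point $J\in\mathbf P^1(Z)$ with this property contains a unique
monic $q$ of degree $j$. Its reduced norm is monic of degree $2j$ and
vanishes in $Z$, so it equals $\hat h$. The same correspondence holds over
each completion of $k^+$, and $q$ depends continuously on $J$. Being
complementary is an open condition, and $\mathbf P^1(Z)$ is dense in
$\mathbf P^1(Z\otimes\Q_\ell)$.
\end{proof}

\subsection{Adjoining one phase}

\begin{proposition}\label{one}
Let $z\in K$ have absolute value $1$, and suppose that $\rho_y(z)\in\E$ for
all admissible $y\in L_0$. Then $\E$ is open in $\SU_d(K')$, where
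$K'=k(z)$.
\end{proposition}

\begin{proof}
Let $\Phi\in k[t]$ be the minimal polynomial of $z$, of degree $r$. If $r=1$
the assertion holds because $\U_d(A)\leq\E$. Assume $r\geq2$ and put
$j=2r-1$. The ideal $(\Phi)$ of $k[t,t^{-1}]$ is stable under $*$, and we
identify $\PP_j$ with $k[t,t^{-1}]/(\Phi^2)$.

\emph{1. Two coordinates.} We lift unit vectors of $K'^2$ to polynomial
vectors. Put
\[
Y=(1,\,1+t^{r-1}),\qquad\text{so that}\qquad \|Y\|^2=3+t^{r-1}+t^{1-r}.
\]
This satisfies the hypotheses of Lemma \ref{four}, which are open conditions
in $\HH_{r-1}\otimes\R$. The map $\|\cdot\|^2\colon\PP_{r-1}^2\to\HH_{r-1}$
is a submersion at each nonzero rational multiple of $Y$, as one sees by
varying the first coordinate. The map $p\mapsto pp^*$ from $\PP_j$ to $\HH_j$
is a submersion at $t^j$.

Choose a rational $\varepsilon\neq0$ that is small in $\Q_{\infty\ell}$. By
the implicit function theorem there is
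$p_0\in\PP_j\otimes\Q_{\infty\ell}$ with
\[
p_0p_0^*=1-\varepsilon^2\Phi\Phi^*\|Y\|^2,\qquad
p_0\equiv t^j,\quad \varepsilon\Phi Y\equiv0\pmod{\ell A_\ell[t]} .
\]
Then $v_0=(p_0(z),0)$ is a unit vector in $(K'\otimes\Q_{\infty\ell})^2$.

Let $v\in K'^2$ be a unit vector close to $v_0$. By weak approximation in
the kernel of evaluation at $z$, there is $p'\in\PP_j^2$ close to $(p_0,0)$
with $p'(z)=v$. Modulo $\Phi^2$ we have $\|p'\|^2=1+\nu$, where $\nu$ is
small, self-adjoint, and divisible by $\Phi$. Let $p\in\PP_j^2$ represent
$(1-\nu/2)p'$. Then $p$ is close to $(p_0,0)$, $p(z)=v$, and
$\|p\|^2\equiv1\pmod{\Phi^2}$. Therefore
\[
h=\frac{1-\|p\|^2}{\Phi\Phi^*}
\]
lies in $\HH_{r-1}$ and is close to $\|\varepsilon Y\|^2$. So $\|y\|^2=h$ has
an $\ell$-adic solution close to $\varepsilon Y$. By Lemma \ref{four} it has
a solution $y\in\PP_{r-1}^2$ which is $\ell$-adically close to
$\varepsilon Y$.

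Since $d\geq4$ we can form $u=(p,\Phi y,0,\dots,0)\in\PP_j^d$. It satisfies
$\|u\|^2=1$ and $u\equiv t^je_1\pmod\ell$. Evaluating Lemma \ref{strip} at
$t=z$ gives
\[
(v,0,\dots,0)=u(z)\in\E e_1 .
\]
Hence $\sigma_v\in\E$. By Lemma \ref{reflect}, $\E$ is open in $\SU_2(K')$
acting on the first two coordinates. By symmetry the same holds on any two
coordinates.

\emph{2. Four coordinates.} Identify $K'^2$ with $B\otimes F'$, so that the
norm is $\nrd$ and $\SU_2(K')$ acts by right multiplication by quaternions of
norm $1$. The map
\[
\theta(q_1,q_2)=(q_1+q_2,\,q_1-q_2)/\sqrt2
\]
lies in $\U_4(A)$. Let $v_1=(1,i)/\sqrt2$, and let $v=(q_1,q_2)\in K'^4$ be a
unit vector $\ell$-adically close to $v_1$.

The number $c=\nrd q_2/\nrd q_1$ is positive at the real places of $F'$. The
norm form on pure quaternions is isotropic at all other places. So there is a
pure quaternion $b$ with $\nrd b=c$, and we can take it $\ell$-adically close
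to $i$. By Step 1, $\E$ moves $v$ to $(q_1,q_1b)$. Both components of
\[
\theta(q_1,q_1b)=(q_1(1+b),\,q_1(1-b))/\sqrt2
\]
have norm $1/2$ and are close to those of $\theta v_1$. By Step 1 again, $\E$
moves this vector to $\theta v_1$. Thus $v\in\E v_1$, and so
$\sigma_v\in\E$. By Lemma \ref{reflect}, $\E$ is open in $\SU_4(K')$ acting
on any four coordinates.

\emph{3. All coordinates.} Let $v\in K'^d$ be a unit vector $\ell$-adically
close to $e_1$. The part of $v$ in the coordinates $1,2,3,d$ has the same
norm as some $w\in K'^3$ that is $\ell$-adically close to $e_1$. By Witt's
theorem and weak approximation, an element of $\SU_4(K')$ that is
$\ell$-adically close to $1$ takes this part to $(w,0)$. By Step 2 this
element lies in $\E$. Repeating, we clear the coordinates $d,\dots,5$, and a
last step takes the vector to $e_1$. So $\sigma_v\in\E$, and Lemma
\ref{reflect} completes the proof.
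\end{proof}

\subsection{Adjoining all phases}

\begin{proof}[Proof of Theorem \textup{\ref{semilocal}}]
Suppose that $\E$ is open in $\SU_d(K')$, where $K'\subset K$, and let
$z\in\Theta$. We claim that $\E$ is open in $\SU_d(K'(z))$.

Let $u\in K'$ have absolute value $1$ and be $\ell$-adically close to $1$.
Then $u^{-1}\rho_y(u^d)\in\SU_d(K')$ is close to $1$, uniformly in the
admissible vector $y$. So $\rho_y(zu^d)\in\E$ for all such $y$. By
Proposition \ref{one} it is enough to choose $u$ with $k(zu^d)=K'(z)$.

The permitted $u$ are Zariski dense in the norm-one torus of $K'/F'$, viewed
over $\Q$. For each of the finitely many fields $K''$ between $k$ and
$K'(z)$, the condition $zu^d\in K''$ is Zariski closed. Suppose it holds
identically. Then $z\in K''$. Since $u\mapsto u^d$ is dominant, $K''$ also
contains $(a+i)/(a-i)$ for all $a\in F'$, and so $K''=K'(z)$. As the torus is
irreducible, a suitable $u$ exists. This proves the claim.

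Starting from $k$ and adjoining generators of $\Theta$, we find that $\E$ is
open in $\SU_d(K)$. So $\E\cap\SU_d(K)$ is $\ell$-adically closed in
$\SU_d(K)$. Its closure in $\SU_d(K\otimes\Q_\ell)$ contains $\SU_d(A_\ell)$
and every $\delta_z$. By Corollary \ref{local}\eqref{local2} this closure
contains $\SU_d(R\otimes\Z_\ell)$, and hence $\SU_d(R)$.
\end{proof}

\section{The main theorem for
\texorpdfstring{$\SU_d(R)$}{SU(d,R)}}\label{sec:main}

We now let the odd prime $\ell$ vary.

\begin{proposition}\label{conj}
For every $g\in\SU_d(R)$ we have $g\SU_d(R_0)g^{-1}\leq\Delta$.
\end{proposition}

\begin{proof}
Put $W=gk^d$; this space does not depend on $\ell$. For each odd $\ell$ we
have $g\in\E_\ell$ by Theorem \ref{semilocal}, so $gA^d$ is good by Theorem
\ref{good}. Thus $\Delta\cap\SU(W)$ contains a congruence subgroup, and its
closure contains $g\SU_d(A_\ell)g^{-1}$ for every odd $\ell$. The closure
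therefore contains the product of these groups. The rational points of that
product are $g\SU_d(R_0)g^{-1}$, and they lie in $\Delta$ by \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Main Theorem \textup{\ref{main}\eqref{main1}}]
Let $S$ consist of the infinite places of $F$ and the finite places at which
$R\cap F$ is unbounded. This set is finite and contains the places above $2$.
The closure $\widehat R$ of $R$ in $K\otimes_F\A_S$ is the product, over odd
$\ell$, of the compact factors of the rings $R\otimes\Z_\ell$. It is a compact
open ring with $K\cap\widehat R=R$. So $\SU_d(R)$ is an $S$-congruence
subgroup.

By Proposition \ref{conj}, $\Delta$ contains a noncentral normal subgroup of
$\SU_d(R)$. By Theorem \ref{normal}\eqref{normal1} it contains an
$S$-congruence subgroup. In view of \eqref{closed}, it remains to show that
$\Delta$ is dense in $\SU_d(\widehat R)$.

By strong approximation over $k^+$, the closure of $\Delta$ contains the
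image of $\SU_d(A_\ell)\times\{1\}$ for each odd $\ell$. It is normalized by
the $\delta_z$. By Corollary \ref{local}\eqref{local2} it contains the whole
factor of $\SU_d(\widehat R)$ at $\ell$. Hence $\Delta=\SU_d(R)$.
\end{proof}

\section{Deducing exact synthesis from Main Theorem
\texorpdfstring{\ref{main}\eqref{main1}}{1.3(a)}}\label{sec:circuits}

\begin{proof}[Proof of Main Theorem \textup{\ref{main}\eqref{main2}}]
Let $m\geq2$ and $d=2^m$. By Theorem \ref{GS}, $\G_m(\Theta)$ contains
$\SU_d(R_0)$. Let $T$ be the gate $T_z$ on one of the qubits. Choose basis
vectors $e_a,e_b$ on which $T$ acts by $z$ and by $1$. Let $w\in\SU_d(R_0)$
send $e_a$ to $e_b$ and $e_b$ to $-e_a$, and fix the other basis vectors.
Then $TwT^{-1}w^{-1}$ acts by $z$ on $e_a$, by $z^{-1}$ on $e_b$, and
trivially elsewhere. A signed permutation of determinant $1$ conjugates it to
$\delta_z$. So $\SU_d(R)\leq\G_m(\Theta)$ by part \eqref{main1}.

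On $m$ qubits the gates $H$, $\mathrm{CNOT}$, and $T_z$ have determinants
$1$, $i^{2^{m-1}}$, and $z^{2^{m-1}}$. Hence the determinants of circuits are
exactly the $2^{m-1}$-th powers of the elements of $\Theta$, and
\eqref{main2} follows.
\end{proof}

\begin{proof}[Proof of Main Theorem \textup{\ref{main}\eqref{main3}}]
Let $U\in\U_{2^m}(R)$. The block matrix
$U\oplus\diag(\overline{\det U},1,\dots,1)$ lies in $\SU_{2^{m+1}}(R)$. It is
a circuit by \eqref{main2}, and it implements $U$ with one ancilla.
\end{proof}

\begin{remark}
The same commutator handles diagonal gates on several qubits. Add to
Clifford$+T$ on $m\geq2$ qubits any set of diagonal unitaries with algebraic
entries. Let $\Theta$ be generated by $\zeta_8$ and the ratios of the
diagonal entries of each new gate. Then the resulting group contains
$\SU_{2^m}(\Z[1/2,\Theta])$.
\end{remark}

\end{document}
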